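\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{opprob}[theo]{Open Problem}
\newcommand{\eps}{\varepsilon}
\title{Beyond the Leading Term in the Biased Clique Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(m:b)$ clique game on $K_N$, Maker can build a clique on $(1-o(1))m\log_{b+1}N$ vertices by a theorem of Gebauer. The standard upper bound is twice as large. We solve the $(1:b)$ game exactly: for all $b\le\sqrt N$ and $c=b+1$, the largest clique Maker can force has
$$\lfloor 2\log_cN-2\log_c\log_cN+2\log_c(\mathrm e/2)-1+o(1)\rfloor$$
vertices, as proposed by Beck. We also show that Maker reaches the size proposed by Beck for all fixed $m\le b$.

When $m$ and $b$ both exceed an absolute constant, we show that Gebauer's leading term is correct up to $O(\sqrt{\log N})$. If in addition $m>b$, the answer is $m\log_{b+1}N+\Theta(\sqrt{\log N})$.
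\end{abstract}

\section{Introduction}

The $(m:b)$ \emph{clique game} is played on the edges of $K_N$. Maker claims $m$ free edges per move, Breaker claims $b$, and Maker wants his graph to contain a large clique. Let $f(N,m,b)$ be the largest $q$ for which he can force a $K_q$. Our results hold whichever player starts. We write $\log$ for $\log_2$ and put
$$h(N,c):=2\log_cN-2\log_c\log_cN+2\log_c(\mathrm e/2)-1.$$
The unbiased game has an exact solution.

\begin{theo}[Beck \cite{BeckTTT}]\label{t:beck}
$f(N,1,1)=\lfloor h(N,2)+o(1)\rfloor$.
\end{theo}

\noindent Beck proposed the following extension, where $c=\frac{m+b}{m}$ and $c_0=\frac m{m-b}$.

\begin{opprob}[Open Problem 30.2 in \cite{BeckTTT}]\label{p:beck}
Is $f(N,m,b)$ equal to $\lfloor h(N,c)+o(1)\rfloor$ for $m\le b$, and to $\lfloor h(N,c)+2\log_{c_0}c+o(1)\rfloor$ for $m>b$?
\end{opprob}

\noindent This fails for large biases, for instance for $m=b\ge6$, because of the next result.

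\begin{theo}[Gebauer \cite{Geb}]\label{t:geb}
For fixed $m$ and $b$ we have $f(N,m,b)\ge m\log_{b+1}N-O(\log\log N)$.
\end{theo}

\noindent In the other direction, the biased Erd\H os--Selfridge criterion \cite{Beck82} gives $f(N,m,b)\le(2+o(1))m\log_{b+1}N$. These are also the two bounds used in the recent work of Malekshahian and Spiro \cite{MS}.

We first show that for the $(1:b)$ game the answer to Open Problem \ref{p:beck} is yes, even if $b$ grows with $N$.

\begin{theo}\label{t:exact}
For every $\eps>0$, all sufficiently large $N$ and all $1\le b\le\sqrt N$,
$$\lfloor h(N,b+1)-\eps\rfloor\le f(N,1,b)\le\lfloor h(N,b+1)+\eps\rfloor .$$
\end{theo}

\noindent The two ends of this range were known: $b=1$ is Theorem \ref{t:beck}, and polynomially large $b$ follows from Bednarska and {\L}uczak \cite{BL}. Maker's half of Theorem \ref{t:exact} extends to every $m$.

\begin{theo}\label{t:maker}
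Let $m$ and $\eps>0$ be fixed and let $b=N^{o(1)}$. For large $N$,
$$f(N,m,b)\ge\lfloor h(N,1+b/m)-\eps\rfloor .$$
\end{theo}

\noindent For $m\le b$ this is exactly the lower bound asked for in Open Problem \ref{p:beck}. It improves the leading constant of Theorem \ref{t:geb} whenever $(1+b/m)^m<(1+b)^2$, which includes $m\le2$, $b\le2$ and $m=b\le5$. Beck's book contains partial results on biased games, and we claim no novelty for $b=1$.

For large biases Theorem \ref{t:geb} gives more than Theorem \ref{t:maker}. There we study the second term.

\begin{theo}\label{t:par}
For fixed $m>b$,
$$f(N,m,b)\ge m\log_{b+1}N+(1-o(1))\sqrt{2\log_{c_0}N}.$$
\end{theo}

\begin{theo}\label{t:large}
There is an absolute constant $m_0$ such that for all fixed $m,b\ge m_0$,
$$f(N,m,b)\le m\log_{b+1}N+O\big(\sqrt{\log N}\big).$$
\end{theo}

\begin{coro}
For fixed $m>b\ge m_0$ we have $f(N,m,b)=m\log_{b+1}N+\Theta(\sqrt{\log N})$.
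\end{coro}

\noindent We do not obtain an exact formula for any $m\ge2$. In particular, we do not decide whether the term $2\log_{c_0}c$ in Open Problem \ref{p:beck} can always be attained. For $m_0\le m\le b$ we only place the second term between $-O(\log\log N)$ and $O(\sqrt{\log N})$. The constant $m_0$ is not optimized.

\paragraph{The Strategies}
For Theorem \ref{t:maker}, Maker maximizes the expected number of his cliques minus a penalty for clusters of cliques. This is Beck's idea of a self-improving potential \cite{BeckTTT}. The obstacle for $b\ge2$ is that Breaker can hit one cluster twice in a move, so that the penalty falls by less than Maker relies on. We let Maker declare such pairs of edges to be in \emph{conflict} and forget the clusters containing them. This alone would let Breaker create twin vertices, and with them many nearly identical cliques. A second penalty, which survives conflicts, prevents that.

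Breaker's half of Theorem \ref{t:exact} combines a potential with a pairing, as in Beck's decomposition into a big game and a small game \cite{BeckTTT}.

For Theorem \ref{t:par}, Maker runs almost $N$ copies of Gebauer's strategy side by side and finishes with a box game \cite{CE}. For Theorem \ref{t:large}, Breaker ensures that only $N^{O(1)}$ large sets are almost complete at any time, and blocks them as they appear.

We use game versions of the deletion method \cite{RR,JR}, an induction over roots as in Kim and Vu \cite{KV}, and the algorithm of Kleitman and Winston \cite{KW}. A related count of cliques supported on a sparse graph, with vertices split by degree, was made by Roy Choudhury and Rao \cite{RCR} for adaptive queries.

\paragraph{Notation}
For a vertex set $K$, let $E(K)$ be the set of all edges inside $K$. We put $\rho:=b/m$ and assume that $N$ is large. Implied constants may depend on all fixed parameters.

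\section{Building a Clique of the Predicted Size}\label{s:maker}

In this section and the next, $m$ is fixed, $b=N^{o(1)}$, $c=1+\rho$, $p=1/c$ and $h=h(N,c)$. Given $q$, let
$$\mu_s:=\binom{N-s}{q-s}p^{\binom q2-\binom s2},\qquad \mu:=\mu_0,\qquad \xi_s:=\frac{s(q-s)}q .$$

\begin{obse}\label{o:est}
Let $q=h+O(1)$. Then $q\to\infty$, $q=O(\log N)$, $c^q=N^{2+o(1)}$ and $\mu=N^{2+h-q+o(1)}$. Uniformly in $s$,
$$\binom qs\mu_s\le\begin{cases}\mu N^{-(1-o(1))\xi_s}&\text{if }s\le q/2,\\ N^{-(1-o(1))\xi_s}&\text{if }s\ge q/2.\end{cases}$$
\end{obse}

\noindent Indeed, $q=(2+o(1))\log_cN$ and $c^{(h+1)/2}=(1+o(1))\mathrm eN/q$, so Stirling's formula gives the value of $\mu$. For the last claim use $\binom qs\le q^{2\xi_s}$ and
$$\mu_s\le p^{s(q-s)/2}\min\Big\{\mu\big(qc^{(q-1)/2}/N\big)^s,\ \big(Nc^{-(q-1)/2}\big)^{q-s}\Big\}.$$

\paragraph{Proof of Theorem \ref{t:maker}}
Let $\eps<1/2$ and $q:=\lfloor h-\eps\rfloor$, so $N^{2+\eps-o(1)}\le\mu\le N^4$. Put
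$$L:=b\log N,\quad \tau:=\mu N^{-2}L^{-m-3},\quad \Delta:=\lceil L^{m+10}\rceil,\quad\kappa:=L^{m+16}.$$
We call $b$ \emph{small} if $b\le\log N$, and \emph{large} otherwise.

Maker regards every edge as \emph{free}, \emph{red} or \emph{dead}. The free edges he claims become red. Breaker's edges are dead, and Maker may \emph{kill} further free edges by declaring them dead. He also keeps a \emph{conflict graph} $\Gamma$, initially empty, whose vertices are the edges of $K_N$.

The weight $w(H)$ of an edge set $H$ is $0$ if $H$ contains a dead edge or two edges adjacent in $\Gamma$. Otherwise it is $p^j$, where $j$ is the number of free edges in $H$. We write $w(K)$ for $w(E(K))$.

At first all $q$-sets are \emph{active}. A set $K$ is \emph{dropped} for good as soon as
\begin{itemize}
\item[(D1)] it spans a dead edge, or
\item[(D2)] some set of at most four edges, connected in $\Gamma$, covers three vertices of $K$.
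\end{itemize}
A third rule follows below. Let $\Phi(T)$ be the total weight of the active sets containing the vertex set $T$, and let $\Phi:=\Phi(\emptyset)$. Initially $\Phi=\mu$. We subtract two penalties from $\Phi$.

\medskip\noindent\emph{Tests.} A test is a list of edge sets together with a vertex set $U$. There are two kinds.
\begin{itemize}
\item For every $U$ with $2\le|U|\le q$: the sets $E(K)\setminus E(U)$, over all $q$-sets $K\supseteq U$.
\item For all $T\subseteq U$ with $|T|\in\{2,3\}$ and $|U|\le\sqrt N$: the sets $E(K)\setminus E(S)$, over all $q$-sets $K\supseteq T$ with $s:=|K\cap U|\le q-\sqrt q$ and all $S$ with $K\cap U\subseteq S\subseteq K$ and $|S|\le s+\xi_s/10$.
\end{itemize}
For a given test let $\nu$ be the initial total weight of its entries and let $k:=|U|\lceil\log^2N\rceil$. Define
$$\Psi:=N^{10}\sum_{\text{tests}}(2\nu)^{-k}\sum_{(H_1,\dots,H_k)}w(H_1\cup\dots\cup H_k),$$
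where the inner sum is over sequences of pairwise disjoint entries. Initially the inner sum is at most $\nu^k$. At most $N^{2u}$ tests have $|U|=u$, so initially $\Psi=o(1)$.

\medskip\noindent\emph{Guards.} Every active $K$ has guards. Each guard has an edge set $H\supseteq E(K)$ and a value.
\begin{itemize}
\item For small $b$, fix $\delta=\delta(m)\in(0,0.05)$ such that $\binom q{\lceil(1-\delta)q\rceil}\le N^{0.05}$. There is one guard for every $v\notin K$ and every $W\subseteq K$ of size $\lceil(1-\delta)q\rceil$. It consists of $E(K)$ and the \emph{star edges} from $v$ to $W$. Its initial value is $N^{-1.1}w(K)$.
\item For large $b$, let $r:=\lceil20+20q/\log c\rceil$. Then $r=o(q)$, $\kappa^r=N^{o(1)}$ and $N^{r/2}\ge N^{10}4^{q^2}$. There is one guard for every $q$-set $K'$ with $r\le|K\cap K'|\le q-r$. It has $H=E(K)\cup E(K')$ and initial value $4^{q^2}w(H)$.
\end{itemize}
A guard is removed when $H$ contains a dead edge, or when $K$ or $K'$ is dropped. Initially the guards of $K$ have total value $o(w(K))$; for large $b$ this follows from Observation \ref{o:est}.

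The \emph{share} $\sigma$ of a free edge $e\in H$ is $1/3$ if $e$ has a free $\Gamma$-neighbor in $H$, and $1$ otherwise. When $e$ becomes red, the value of the guard is multiplied by $1+\rho\sigma$.

By (D2), for a guard that is present, every component of $\Gamma[H]$ has at most three members and at most one member in $E(K)$. Indeed, two edges of a $q$-set cover three of its vertices. For small $b$, any four edges of $H$ cover three vertices of $K$. For large $b$, any three edges of $H$ include two of $K$ or two of $K'$.

Let $\Theta$ be the total value of all guards. Maker's potential is
$$P:=\Phi-\Psi-\Theta,$$
and initially $P=(1-o(1))\mu$. The summands of $\Psi$ and the guards are called \emph{penalty terms}. In a summand of $\Psi$ every free edge has share $1$. For a free edge $e$, let $P[e]$ be $\Phi(e)$ minus the sum of share times value over the penalty terms containing $e$. Thus claiming $e$ adds $\rho P[e]$ to $P$.

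\medskip\noindent\emph{The strategy.} If Breaker starts, the first step is to kill his edges. After that Maker always performs the first of the following steps that applies.
\begin{itemize}
\item[\textbf{Join}] Suppose that $e,e'$ are distinct free edges, not adjacent in $\Gamma$, and that the penalty terms containing both have total value more than $\tau$. Maker joins $e,e'$ in $\Gamma$ and applies (D2). He multiplies the value of each remaining guard containing both edges by $1-q^{-2}$. For small $b$ he then adds $N^{-0.1}w(K)$ to this value. Finally he kills each of $e,e'$ whose degree in $\Gamma$ has reached $\Delta$.
\item[\textbf{Play}] Suppose that at least $m+b$ edges are free. Maker claims $m$ edges one by one, each maximizing the current $P[e]$. After Breaker's reply he kills exactly $b$ free edges, including all free edges Breaker has just taken.
\item[\textbf{Finish}] Maker kills all remaining free edges and stops.
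\end{itemize}
Each step ends with the third rule, which never decreases $P$.
\begin{itemize}
\item[(D3)] While some active $K$ has guards of total value at least $w(K)$, drop it.
\end{itemize}
The maximum degree of $\Gamma$ never exceeds $\Delta$. The main point is that the active sets stay well spread.

\begin{lemm}\label{l:spread}
Suppose that $\Psi\le N^{10}$ at the start of a step. Then $\Phi(T)\le L^4\mu N^{-2}$ for $|T|=2$, and $\Phi(T)\le\mu N^{-2-\eps/2}$ for $|T|=3$.
\end{lemm}

\noindent We first deduce the theorem. Consider a step which starts with $\Psi\le N^{10}$.

In a Join step the penalty terms containing $e,e'$ lose at least $\tau/q^2$. There are $O(\Delta^2)$ new connected sets in (D2), so the drops cost $O(\Delta^2\mu N^{-2-\eps/2})=o(\tau/q^2)$. If a guard receives an addition, then its vertex $v$ is an end of $e$ or $e'$, and $K$ contains the other ends, of which there are at least two. So the additions cost at most $4N^{-0.05}L^4\mu N^{-2}=o(\tau/q^2)$. Apart from the kills, $P$ therefore gains at least $\tau/(2q^2)$. We credit half of this to each of $e,e'$. A kill costs at most $L^4\mu N^{-2}\le\Delta\tau/(4q^2)$, which is covered by the credit of the killed edge. Hence the Join steps cause no net loss.

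In a Play step all weights and values grow by a factor of at most $c^m$. Let $M$ be the largest $P[e']$ of a free edge after Maker's $m$ claims. A claim of $e$ can only increase the values and shares of penalty terms, so it raises $P[e']$ by at most $\rho\Phi(e\cup e')$. By Lemma \ref{l:spread}, each claimed edge therefore had $P[e]\ge M-\mu N^{-2-\eps/2+o(1)}$. So the claims gain at least $bM-o(\mu N^{-2})$.

Let $B$ be the set of the $b$ killed edges. A penalty term meeting $B$ vanishes. Its shares on $B$ sum to at most $1$, unless it contains two edges of $B$ that are not adjacent in $\Gamma$. Since Join did not apply, the exceptional terms have total value at most $b^2c^m\tau$. So the kills cost at most
$$\sum_{e\in B}P[e]+b^3c^m\tau\le bM+o(\mu N^{-2}).$$
Thus all Play steps together lose $o(\mu)$. The opening step and the Finish step each lose at most $(m+b)L^4\mu N^{-2}=o(\mu)$.

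It follows by induction that $P\ge\mu/2$ and $\Psi\le N^{10}$ after every step. Indeed, the estimates above give the first inequality, and then $\Psi\le\Phi\le c^mL^4\mu\le N^{10}$. At the end $\Phi>0$ and no edge is free, so some active set is a red $K_q$. \hfill$\qed$

\medskip
To prove Lemma \ref{l:spread} we need to know what the guards achieve.

\begin{lemm}\label{l:guard}
Let $K$ be active at the start of a step. For small $b$, every $v\notin K$ has fewer than $(1-\delta)q$ red edges to $K$. For large $b$, the active sets $K'$ with $r\le|K\cap K'|\le q-r$ have total weight less than $1$.
\end{lemm}

\noindent\emph{Proof:} A guard that is present has taken part in at most $|H|\le q^2$ joins. These have cost it a factor of at most $4$.

Let $b$ be large. Since $1+\rho/3\ge c/3$, the guard given by an active $K'$ has value at least $\frac14(4/3)^{q^2}w(K)w(K')\ge w(K)w(K')$. Now apply (D3).

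Let $b$ be small, and suppose that $v$ is a counterexample. Then $K$ has a guard whose star edges are all red. If an edge $e\in E(K)$ was claimed with share $1/3$, then the last edge claimed in its component of $\Gamma[H]$ was a later star edge, with share $1$. Different edges $e$ have different components, so we may exchange these two factors for each $e$. After the exchange, each red edge of $K$ contributes a factor $c$. Each star edge contributes $c$ if it was claimed before the first join inside $H$, and at least $1+\rho/3\ge c^{1/3}$ otherwise.

If more than $q/4$ star edges were claimed after that join, the value is at least $\frac14N^{-0.1}c^{q/12}w(K)$. Otherwise it is at least $\frac14N^{-1.1}c^{0.7q}w(K)$. Both exceed $w(K)$, contradicting (D3). \hfill$\qed$

\medskip\noindent\emph{Proof of Lemma \ref{l:spread}:}
We claim that every test has a set $U^+\supseteq U$ with $|U^+|\le\kappa|U|/(2q)$ such that
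\begin{equation}\label{e:del}
\text{the entries disjoint from $E(U^+)$ have total weight at most $2\nu$.}
\end{equation}
Suppose not, and choose $H_1,\dots,H_k$ in turn. When choosing $H_j$, let $U^+$ consist of $U$, the ends of the edges already chosen, and the ends of their $\Gamma$-neighbors. This set has size at most $|U|+2kq^2(\Delta+1)\le\kappa|U|/(2q)$. Take any $H_j$ disjoint from $E(U^+)$. The weights of the chosen sets multiply, so these sequences have total weight more than $(2\nu)^k$. This contradicts $\Psi\le N^{10}$.

For tests of the first kind, \eqref{e:del} gives
\begin{equation}\label{e:rec}
\Phi(U)\le2\mu_{|U|}+\tfrac\kappa2\max_{v\notin U}\Phi(U\cup\{v\}).
\end{equation}
Since $\mu_s\le1$ for $s\ge q/2$, induction yields
\begin{equation}\label{e:top}
\Phi(U)\le\kappa^{q-|U|}\qquad\text{for }q/2\le|U|\le q.
\end{equation}
Let $t:=|T|\in\{2,3\}$. We have $\mu_2\le cq^2\mu N^{-2}$ and $\mu_3\le\mu N^{-3+o(1)}$, so it suffices to show
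\begin{equation}\label{e:goal}
\Phi(T)\le q\mu_t+\mu N^{-t-1+o(1)}+N^{o(1)}.
\end{equation}

Let $b$ be large. Let $S$ be an $r$-subset of an active set $K$. An active $K'\supseteq S$ is either counted in Lemma \ref{l:guard} or contains $q-r$ vertices of $K$. By \eqref{e:top}, $\Phi(S)\le1+q^r\kappa^r=N^{o(1)}$. Applying \eqref{e:rec} $r-t$ times and using Observation \ref{o:est} gives \eqref{e:goal}.

Let $b$ be small, so that $\log\kappa=O(\log q)$. Put $U_0:=T$ and $U_{i+1}:=U_i^+$ for $i<I:=\lceil\log^2q\rceil$, using the test of the second kind for $T\subseteq U_i$. Then $|U_I|=2^{O(\log^3q)}$. Each of these tests has
$$\nu\le\sum_{t\le s\le q-\sqrt q}|U_I|^{s-t}\mu_s(2qc^q)^{\lfloor\xi_s/10\rfloor}\le\mu_t+\mu N^{-t-1+o(1)}.$$
Here the last factor equals $1$ for $s\le10$. For $s>10$ we have $|U_I|^s=N^{o(\xi_s)}$, because $\xi_s\ge s/\sqrt q$. So the summand is at most $\mu N^{-(0.8-o(1))\xi_s}\le\mu N^{-7}$.

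We split the active sets $K\supseteq T$ into three classes. Write $s_i:=|K\cap U_i|$.

Suppose first that $s_I\le q-\sqrt q$. Then $s_{i+1}\le s_i+\xi_{s_i}/10$ for some $i<I$. Otherwise $s_i$ would grow geometrically up to $q/2$, and after that $q-s_i$ would shrink geometrically. For this $i$, the set $S=K\cap U_{i+1}$ gives an entry counted in \eqref{e:del}, of weight at least $w(K)$. So this class has weight at most $2I(\mu_t+\mu N^{-t-1+o(1)})$.

Suppose next that $s_I>q-\sqrt q$ and that $K$ has at least $q^{1.6}$ free edges. These sets have total weight at most $(|U_I|+1)^qN^{\sqrt q}p^{q^{1.6}}=o(1)$.

For each remaining $K$ let $S:=K\cap U_I$. Pick $\lceil q^{0.1}\rceil$ independent uniform vertices of $S$, and let $S'$ be their common red neighborhood in $U_I$. By Lemma \ref{l:guard}, a vertex of $U_I\setminus S$ lies in $S'$ with probability at most $(1-\delta/2)^{q^{0.1}}\le1/|U_I|$. The expected size of $S\setminus S'$ is at most $\lceil q^{0.1}\rceil(1+2q^{1.6}/|S|)=O(q^{0.7})$. So $S$ can be specified by the picked vertices and $O(q^{0.7})$ corrections. This leaves $|U_I|^{O(q^{0.7})}=N^{o(1)}$ possible sets $S$. By \eqref{e:top}, each has $\Phi(S)\le\kappa^{\sqrt q}=N^{o(1)}$. This proves \eqref{e:goal}. \hfill$\qed$

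\section{Blocking a Clique in the $(1:b)$ Game}

We use three known results.
\begin{itemize}
\item (Beck \cite{Beck82}) If $\sum_H(1+b)^{-|H|}<1/(1+b)$ for a family of edge sets $H$, then in the $(1:b)$ game Breaker can stop Maker from completing any of them.
\item (Frankl \cite{Fra}) Let $A_1,B_1,\dots,A_n,B_n$ have size at most $4$. If $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all $i<j$, then $n\le\binom84=70$.
\item (Bednarska and {\L}uczak \cite{BL}) For fixed $q\ge3$ there are $a_1,a_2>0$ such that, for large $N$, Maker can force a $K_q$ in the $(1:b)$ game if $b\le a_1N^{2/(q+1)}$, and cannot if $b\ge a_2N^{2/(q+1)}$.
\end{itemize}

\paragraph{Proof of Theorem \ref{t:exact}}
Let $\eps<1/2$. By passing to a subsequence of supposed counterexamples we may assume that $\log_Nb\to y\in[0,1/2]$. If $y>0$, then $h\to2/y-1$ and the third result applies. So let $b=N^{o(1)}$. The lower bound is Theorem \ref{t:maker}. It remains to block $K_q$ for $q:=\lceil h+\eps\rceil$, where $1\le\mu\le N^{2-\eps+o(1)}$.

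Put $t:=\lceil8/\eps\rceil$, $C:=70t$ and $k:=Ct+1$. A $q$-set is \emph{dense} in a graph if it spans at most $k$ non-edges.

\begin{lemm}\label{l:forb}
Breaker can ensure that Maker's graph contains none of the following.
\begin{itemize}
\item[(i)] Two dense sets sharing between $10$ and $q-10$ vertices.
\item[(ii)] A dense set and five outside vertices, each with at least $q-10-k$ neighbors in it.
\item[(iii)] Dense sets $K_0,\dots,K_t$, pairwise sharing fewer than $10$ vertices, with $|K_i\cap K_0|\ge2$ for all $i$.
\item[(iv)] For some $j\ge t$, a $q$-set $K_0$ with at most $Cj$ non-edges and dense sets $K_1,\dots,K_j\neq K_0$, where the latter pairwise share at most one vertex and $|K_i\cap K_0|\ge2$ for all $i$.
\end{itemize}
\end{lemm}

\noindent\emph{Proof:} We sum $p^{|H|}$ over the edge sets $H$ of these configurations, choosing the $q$-sets one after another. Each permitted non-edge costs a factor of at most $q^2c=N^{o(1)}$. By Observation \ref{o:est} the four sums are at most
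\begin{align*}
\text{(i)}\quad&\mu N^{o(1)}\sum_{s=10}^{q-10}\tbinom qs\mu_s\le N^{-5},\\
\text{(ii)}\quad&\mu\big(N^{1+o(1)}p^q\big)^5\le N^{-2},\\
\text{(iii)}\quad&\mu N^{o(1)}\Big(\sum_{s=2}^{10t}(tq)^s\mu_s\Big)^t\le N^{2-\eps t/2}\le N^{-2},\\
\text{(iv)}\quad&\sum_{j\ge t}\mu\Big((q^2c)^{C+k}\sum_{s=2}^{q-1}\tbinom qs\mu_s\Big)^j\le\sum_{j\ge t}N^{2-\eps j/2}\le2N^{-2}.
\end{align*}
In (iv) we used that the sets $E(K_i)\setminus E(K_0)$ are disjoint. The total is less than $p$, so Beck's criterion applies. \hfill$\qed$

\medskip
During the game Breaker \emph{reserves} disjoint pairs of free edges. If Maker claims a reserved edge, Breaker claims its partner if it is still free. So Maker never owns a whole pair.

Let $G$ be the graph of Maker's unreserved edges. Breaker answers these edges by the strategy of Lemma \ref{l:forb}, ignoring all other rounds. If that strategy asks for an edge that is no longer free, he only imagines taking it. Thus $G$ contains none of (i)--(iv). From now on, dense means dense in $G$.

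Before each move of Maker, Breaker repeats the following as long as possible. He picks a dense set which contains no reserved pair but has two free unreserved edges. He reserves these two edges as a pair and \emph{marks} the set.

We claim that a marked set shares two or more vertices with at most $C$ marked sets, itself included. By (i), sharing more than $q-10$ vertices is an equivalence relation on dense sets, and inequivalent sets share fewer than $10$ vertices. By (ii), the union $V$ of a class has at most $q+4$ vertices. List the marked sets $K_i$ of the class in the order of marking. Let $A_i$ be the vertex set of the pair reserved for $K_i$, and let $B_i:=V\setminus K_i$. A later marked set contains no earlier pair, so Frankl's theorem shows that the class has at most $70$ marked sets. By (iii), at most $t$ classes have a member sharing two vertices with a given dense set. This proves the claim.

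Suppose that Maker completes a $q$-clique $K_0$, and that $n$ of its edges are reserved at the end. It never contains a reserved pair. If $n\le k-2$, then at some time $K_0$ had exactly $k$ non-edges in $G$. Two of them entered $G$ later, so they were still free and unreserved before Maker's next move. This contradicts the marking rule.

Hence $n\ge Ct$. The $n$ reserved edges come from $n$ different marked sets, all different from $K_0$. By the claim we can greedily select $j\ge n/C\ge t$ of them which pairwise share at most one vertex. This is configuration (iv), a contradiction. \hfill$\qed$

\section{Building Many Cliques in Parallel}

\paragraph{Proof of Theorem \ref{t:par}}
Put $\ell:=\lceil\log N\rceil$, $x_i:=N(b+1)^{-i}$ and $y_i:=(1+1/\ell)^ix_i$. Let $I$ be the largest $i$ with $x_i\ge\ell^{20}$. Then $I\le\ell$ and $mI=m\log_{b+1}N-O(\log\log N)$.

A \emph{branch} consists of a clique of Maker and a set $W$ of its common neighbors in Maker's graph. Maker starts with $T:=\lfloor N\ell^{-10}\rfloor$ branches, each with the empty clique and $W=V(K_N)$. In each of $I$ stages he gives every surviving branch one \emph{turn}. After stage $i$ the following will hold.
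\begin{itemize}
\item[(a)] At least $T(1-\frac i{2\ell})$ branches survive. Each has a clique of size $mi$, and $(1-1/\ell)^ix_i\le|W|\le x_i$.
\item[(b)] Every vertex lies in at most $y_i\ell^{-10}$ of the sets $W$.
\item[(c)] Inside each $W$, the edges claimed by either player before the latest turn of the branch form a graph of maximum degree at most $iy_i\ell^{-4}$.
\end{itemize}
Call the other claimed edges inside $W$ \emph{new}; before the first turn all claimed edges are new. A turn in stage $i+1$ goes as follows.
\begin{itemize}
\item[\textbf{Round 1}] If $W$ spans more than $x_i^2\ell^{-8}$ new edges, Maker abandons the branch. Otherwise he deletes from $W$ the at most $2x_i\ell^{-4}$ vertices lying in more than $x_i\ell^{-4}$ new edges. The graph $F$ of claimed edges in $W$ now has maximum degree at most $(i+1)y_i\ell^{-4}=O(x_i\ell^{-3})$.
\item[\textbf{Round 2}] The set $W$ contains a free clique of any constant size. By Theorem \ref{t:maker}, Maker builds a $K_m$ in it in $O(1)$ moves, and he adds it to the clique of the branch. He deletes from $W$ these $m$ vertices and the $O(x_i\ell^{-3})$ vertices with a claimed edge to one of them.
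\item[\textbf{Round 3}] In each move Maker \emph{takes} a vertex of $W$ by claiming its $m$ edges to the new $K_m$. Breaker \emph{spoils} at most $b$ vertices, and Maker declares more to be spoiled so that there are exactly $b$. When fewer than $b+1$ vertices remain, they are all declared spoiled. The taken vertices form the new $W$.
\end{itemize}
In stages $i$ and $i+1$ the players claim $O(Tx_i)$ edges. By (b), each lies inside $O(x_i\ell^{-10})$ of the sets $W$ left by stage $i$. So only $O(T\ell^{-2})$ branches are abandoned, and (a) is preserved.

For (b) and (c), Maker balances his choices in Round 3 by a standard discrepancy potential (compare \cite{AKSS}). Regard the pairs (branch, vertex) that enter Round 3 in this stage as elements. Consider the following at most $N^2$ sets: for every vertex, all elements with this vertex; and for every branch, all neighborhoods in $F$. A set with $a$ taken and $s$ spoiled elements has weight $(1+\eta)^a(1-\eta)^{s/b}$, where $\eta:=\ell^{-2}$. Sets not yet specified have weight $1$.

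Maker takes an available element of the current branch for which the total weight $\omega$ of the sets containing it is least. This raises the sum of all weights by $\eta\omega$. The $b$ spoiled elements lower it by at least $\eta\omega$, since $(1-\eta)^{j/b}\le1-j\eta/b$ for $0\le j\le b$. So every weight stays at most $N^2$. A set of size at most $y$, where $y\ge\ell^{10}$, therefore ends with
$$a\le(1+O(\eta))\frac y{b+1}+O(\ell/\eta)\le\Big(1+\frac1\ell\Big)\frac y{b+1}.$$
This preserves (b) and (c).

After stage $I$, the same count of new edges shows that in at least $T/3$ sets $W$ the claimed edges have density $O(\ell^{-3})$. By Tur\'an's theorem, each of them contains a free $K_\ell$. By (a) and (b), we can select $N^{1-o(1)}$ of them which are pairwise disjoint. In each we fix a free $K_s$ and call it a \emph{box}.

Given $n$ boxes untouched by Breaker, Maker spends $\lfloor n/m\rfloor$ moves claiming one edge per box. At least $n/c_0-m$ boxes gain an edge and remain untouched. He can repeat this $(1-o(1))\log_{c_0}N$ times. So he completes a box with $s=(1-o(1))\sqrt{2\log_{c_0}N}$, and obtains a clique of size $mI+s$. \hfill$\qed$

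\section{Blocking a Clique when the Biases are Large}

\paragraph{Proof of Theorem \ref{t:large}}
Fix an absolute constant $\eps>0$ so small that
\begin{equation}\label{e:eps}
\sum_{i\ge0}\min\{4\sqrt\eps,\ 16\eps^{-1}(2/3)^i\}\le\tfrac14 .
\end{equation}
Put $L:=\eps^{-3}$ and $\sigma:=\eps/5$. Choose $m_0$ such that $\sigma^2m\ge2L+1$ and $(1+2\sigma^2b)^2\ge1+b$ for all $m,b\ge m_0$. Let
$$\alpha:=\frac{\log(b+1)}m,\qquad z:=\big\lceil\sqrt{\log N}\big\rceil,\qquad q:=\Big\lceil\frac{\log N}\alpha\Big\rceil+(C+2)z.$$
The integer $C=C(m,b)$ is chosen last. Implied constants will not depend on it, as $q\le2z^2/\alpha$ for large $N$. We show that Breaker can block $K_q$.

Let $M_1,M_2,\dots$ be the edge sets of Maker's moves so far. In this section $w(H):=0$ if $H$ contains an edge of Breaker, and otherwise
$$w(H):=\prod_i(1+\rho|H\cap M_i|).$$
We have $1+\rho j\ge2^{\alpha j}$ for $0\le j\le m$. So a set with $j$ edges of Maker and none of Breaker has weight at least $2^{\alpha j}$.

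A vertex set is \emph{open} if it spans no edge of Breaker. It is \emph{almost complete} if moreover the free edges inside it form a graph of maximum degree at most $z$. A position is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(R1)] For every $S$ with $|S|\le q$ and every $j$, at most $2N2^{-\alpha j}+q^7$ vertices outside $S$ send to $S$ at least $j$ edges of Maker and none of Breaker.
\item[(R2)] For every vertex set $U$ and every partition of $U$ into blocks of size at most $m$, there is a set $D$ of at most $q^7|U|$ edges of Maker such that every open $Y\subseteq U$ meeting $n\le q$ blocks satisfies $\log w(E(Y)\setminus D)\le n(\log|U|+m)+1$.
\item[(R3)] On any $3q$ vertices Maker's graph has density less than $1-1/\log q$.
\end{itemize}

\begin{lemm}\label{l:reg}
There is a measure $\pi$ on edge sets, of total mass at most $1$, such that every position with $\sum_H\pi(H)w(H)\le2(b+1)$ is regular.
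\end{lemm}

\noindent\emph{Proof:} Spread mass $1/2$ evenly over the graphs excluded by (R3). There are at most $N^{3q}2^{o(q^2)}\le2^{(3+o(1))\alpha q^2}$ of them. If Maker owned one, it would have weight at least $2^{(4.5-o(1))\alpha q^2}$. This gives (R3).

Next we define some random edge sets $H$, each with an \emph{order} $u$. For $S$ as in (R1), let $H$ be the star from a uniform vertex $v$ to $S\setminus\{v\}$, and let $u=1$. For a partition as in (R2) and $1\le n\le q$, pick $n$ independent uniform blocks and a uniform subset of each. Let $H$ consist of all edges inside the union of these subsets, and let $u=|U|$.

With $T:=uq^3$, there are at most $2^T$ of these distributions of order $u$. For each of them, add to $\pi$ the law of the union of $3T$ independent samples, with mass $4^{-T}$. Under the hypothesis of the lemma,
$$\mathbb E\,w(H_1\cup\dots\cup H_{3T})\le2(b+1)4^T\le2^{3T}.$$
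Given $A=H_1\cup\dots\cup H_i$ with $i<3T$, let $D$ be the union of Maker's moves that meet $A$. Then $|D|\le3Tm^3q^2\le uq^6$, and $w(A\cup H)\ge w(A)w(H\setminus D)$ for every $H$. Hence one of these sets $D$ satisfies $\mathbb E\,w(H\setminus D)\le2$.

For stars this gives (R1), after setting aside the ends of the edges of $D$. For (R2) take the union of the sets $D$ over all $n$, and note that $Y$ is picked with probability at least $(2^m|U|)^{-n}$. \hfill$\qed$

\medskip
The next lemma says that a constant fraction of an almost complete set has a short description.

\begin{lemm}\label{l:kernel}
There is $C_1=C_1(m,b)$ such that the following holds in a regular position. Let $C_1z\le k\le q$ and $|U|\le2^{\alpha k}$. Then there is a list of $2^{O(z\sqrt k+z^3/k)}$ sets of size $\lceil\eps k/4\rceil$ such that every almost complete $k$-set $X\subseteq U$ contains one of them.
\end{lemm}

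\noindent We postpone the proof and first finish that of the theorem.

\begin{coro}\label{c:few}
There is $C_2=C_2(m,b)$ such that a regular position has at most $N^{C_2}$ almost complete sets $K$ with $\frac{\log N}\alpha+2z\le|K|\le q$.
\end{coro}

\noindent\emph{Proof:} Fix $|K|$. Suppose that a subset $S\subseteq K$, initially empty, has been specified, and let $k:=|K\setminus S|$. By (R1) with $j=|S|-z$, the set $K\setminus S$ lies in a set $U$ determined by $S$, with $|U|\le2^{\alpha(k-z)+1}+q^7$. While $k\ge C_1z$ we have $|U|\le2^{\alpha k}$, and we enlarge $S$ by a set from Lemma \ref{l:kernel}. The values of $k$ decrease geometrically, so $\sum(z\sqrt k+z^3/k)=O(z^2)$. Once $k<C_1z$, there are at most $|U|^k=2^{O(z^2)}$ ways to finish. \hfill$\qed$

\medskip
Let $F(K)$ be the number of free edges inside $K$, and put
$$\chi(K):=\min_{Y\subseteq K}\big(z|Y|+F(K\setminus Y)\big).$$
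An open $q$-set is \emph{dangerous} if $\chi(K)\le Cz^2$. Initially no set is dangerous. We claim that if a move of Maker leads to a regular position, then
\begin{equation}\label{e:new}
\sum_{K\text{ newly dangerous}}2^{-\alpha F(K)}\le N^{-3}.
\end{equation}
Such a set has $\chi(K)>Cz^2-m$. Let $Y$ attain the minimum and let $K':=K\setminus Y$, so $|Y|\le Cz$. By minimality, $K'$ is almost complete and every $v\in Y$ has $d_v\ge z$ free edges to $K'$. Therefore
$$F(K)\ge\chi(K)+\sum_{v\in Y}(d_v-z).$$
By Corollary \ref{c:few} there are at most $N^{C_2}$ choices for $K'$. Given $K'$ and $d_v$, (R1) leaves at most $q^82^{\alpha(d_v-z)}$ choices for $v$. So the sum in \eqref{e:new} is at most $N^{C_2}q^{10Cz}2^{-\alpha(Cz^2-m)}$. This proves \eqref{e:new} for $C\ge(C_2+4)/\alpha$.

Breaker uses the potential
$$\frac1{2(b+1)}\sum_H\pi(H)w(H)+\sum_{K\text{ dangerous}}2^{-\alpha F(K)}.$$
He claims his edges one by one, each maximizing the sum of the terms containing it. If this sum is $\omega$ for his last edge, his move lowers the potential by at least $b\omega$. Maker's next move multiplies a term containing $j$ of its edges by at most $1+\rho j$. So it raises the existing terms by at most $\rho m\omega=b\omega$ in total.

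After Maker's first move the existing terms sum to at most $1/2$. As long as they sum to less than $1$, the position is regular by Lemma \ref{l:reg}, and the new terms add at most $N^{-3}$. There are fewer than $N^2$ moves, so the potential stays below $1$. A $K_q$ of Maker would contribute $1$. \hfill$\qed$

\medskip\noindent\emph{Proof of Lemma \ref{l:kernel}:}
We describe a subset of $X$ in three rounds and count the possible outcomes.

\medskip\noindent\textbf{Round 1.} We find $X'\subseteq X$ with $k':=|X'|\ge\eps k$, and a partition of $U$, with the following property. For every $U'\subseteq U$, the set $D$ given by (R2) for the induced partition of $U'$ satisfies:
\begin{equation}\label{e:most}
\text{at most $2\eps k'^2$ of Maker's edges inside $X'\cap U'$ lie outside $D$.}
\end{equation}
Call an edge $xv$ of Maker inside $X$ \emph{crowded at $x$} if its move contains at least $L$ edges from $x$ to $X$.

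Suppose that at least $\eps k$ edges are crowded at some $x$. Let $X'$ be the set of their other ends. Put two vertices of $U$ in the same block if Maker joined them to $x$ in the same move. Then $X'$ meets at most $k/L$ blocks. By (R2), the number of edges in \eqref{e:most} is at most $2k^2/L\le2\eps k'^2$.

Otherwise let $X':=X$ and let all blocks be singletons. Fewer than $\eps k^2$ edges are crowded at one of their ends. Let $H$ consist of the other edges of Maker inside $X\cap U'$ that lie outside $D$. Form $Z\subseteq X\cap U'$ by keeping each vertex independently with probability $\sigma$.

Given that an edge $e\in H$ lies inside $Z$, the expected number of edges of $H\cap E(Z)$ from the move of $e$ is at most $1+2L+\sigma^2m\le2\sigma^2m$. If this number is $j$, then $e$ contributes $\phi(j):=\log(1+\rho j)/j$ to $\log w(H\cap E(Z))$. The function $\phi$ is convex and decreasing. By Jensen's inequality and (R2),
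$$\tfrac\alpha4|H|\le\sigma^2\phi(2\sigma^2m)|H|\le\mathbb E\log w(H\cap E(Z))\le\sigma k(\alpha k+m)+1.$$
So $|H|\le5\sigma k^2=\eps k^2$, and \eqref{e:most} follows. In all there are at most $|U|+1$ possible partitions.

\medskip\noindent\textbf{Round 2.} Put $u_i:=\alpha k(2/3)^i$ and $u^*:=\max\{z^3/k^2,50\log q\}$. Let $I$ be the first index with $u_I\le u^*$, so $I=O(\log(k/z))$. We construct sets $U=U_0\supseteq\dots\supseteq U_I$ with $|U_i|\le2^{u_i}$ which retain half of $X'$.

Given $U_i$ with $i<I$, take its set $D$ and put
$$y_i:=16z+\min\{4\sqrt\eps\,k',\ 16u_i/\alpha\}.$$
Let $Y\subseteq X'\cap U_i$ have size at least $y_i$. As $Y$ is almost complete, it spans at least $3|Y|^2/8$ edges of Maker. By \eqref{e:most} and (R2), at most $\min\{2\eps k'^2,2|Y|u_i/\alpha\}\le|Y|^2/8$ of them lie outside $D$. So some vertex of $Y$ is joined in $D$ to at least half of $Y$.

Start $U_{i+1}$ with the at most $2q^72^{u_i/2}$ vertices of $U_i$ whose degree in $D$ exceeds $2^{u_i/2}$. While $Y:=(X'\cap U_i)\setminus U_{i+1}$ has size at least $y_i$, pick a vertex of $Y$ as above and add its $D$-neighbors in $U_i$. Each pick adds at most $2^{u_i/2}$ vertices and halves $Y$. Since $y_i=\Omega(k(2/3)^i)$, there are $O(i+1)$ picks. Hence $|U_{i+1}|\le q^82^{u_i/2}\le2^{u_{i+1}}$.

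By \eqref{e:eps}, the number of vertices of $X'$ lost in all steps is at most $\sum_{i<I}y_i\le16zI+k'/4$. This is at most $k'/2$ if $C_1$ is large. So $X'':=X'\cap U_I$ has at least $\eps k/2$ vertices. The number of possible sets $U_I$ is at most
$$(|U|+1)\prod_{i<I}2^{O((i+1)u_i)}=2^{O(k)}.$$

\medskip\noindent\textbf{Round 3.} If $k\le q^{0.9}$, we list all subsets of $U_I$ of the required size. There are at most $2^{ku^*}=2^{O(z^3/k+z\sqrt k)}$ of them.

If $k>q^{0.9}$, then $|U_I|\le q^{50}$. Start with $A:=U_I$. While some vertex of $A$ has at most $(1-1/\log q)|A|$ neighbors in $A$ in Maker's graph, consider the first such vertex in a fixed order. If it is not in $X''$, delete it. Otherwise record it and replace $A$ by its neighborhood in $A$.

Only $O(\log^2q)$ vertices are recorded, and they determine the final set $A$. This set contains all but $O(z\log^2q)=o(k)$ vertices of $X''$. By (R3) and averaging, $|A|<3q$. We list all subsets of $A$ of the required size, which gives at most $q^{O(\log^2q)}\binom{3q}k=2^{O(z\sqrt k)}$ sets.

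Since $k=O(z\sqrt k)$, the three rounds together give the claimed bound. \hfill$\qed$

\end{document}
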